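\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ch}{\C[\![\hbar]\!]}
\newcommand{\tp}{\otimes}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\renewcommand{\k}{\mathfrak{k}}
\newcommand{\kh}{\hat{\mathfrak{k}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\so}{\mathfrak{so}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Ru}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\al}{\alpha}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ev}{\operatorname{ev}}
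\newcommand{\mult}{\operatorname{mult}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\begin{document}
\title{Semisimple conjugacy classes of\\ quantum Kac--Moody supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\g$ be a symmetrizable contragredient Lie superalgebra and $\k$ the centralizer
of an arbitrary point $t$ of its torus. We prove that the part of the category $\O$
of $U_q(\g)$ lying over $t$ is equivalent to the classical category $\O$ of a central
extension of $\k$, compatibly with tensor products. The extension is the only obstruction
to a highest weight quantization of the class of $t$. It vanishes for finite dimensional
supergroups and survives for most classes of loop groups. The equivalence also yields a
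Drinfeld--Kohno theorem for the cyclotomic KZ equations.
\end{abstract}

\section{Introduction}

In \cite{M1}, Mudrov quantized the conjugacy classes of $SO(N)$ whose stabilizer $K$
contains a block $SO(2m)\times SO(P)$. Such a stabilizer is not a Levi subgroup, and
there is no Hopf subalgebra $U_q(\k)\subset U_q(\g)$ to induce from. The module that
carries the quantization had to be cut out of a parabolic Verma module by an explicit
singular vector. In this paper we construct the missing induction functor. It is defined
on the whole category $\O$ of the stabilizer, for every point $t$ of the torus and every
symmetrizable contragredient Lie superalgebra $\g$. This includes the Kac--Moody algebras,
the basic classical superalgebras in their contragredient form, and their affinizations.

Our main result, Theorem \ref{main}, says that this functor is an equivalence. Its target
consists of all $U_q(\g)$-modules from the category $\O$ whose weights tend to $t$ as
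$q\to 1$. No dominance, typicality or non-criticality is assumed. The functor commutes
with tensoring by $\g$-modules, and it converts the matrix $\Q$ of quantum coordinate
functions into the exponential of a classical Casimir operator.

The source of the functor is not quite the category $\O$ of $\k$. One has to pass to a
central extension $\kh$, which we call the anomaly of the class. An analog of Mudrov's
module exists if and only if this extension splits. It always splits in finite dimension,
so all semisimple classes of the corresponding supergroups admit a quantization by
operators on an irreducible highest weight module. For loop groups it rarely splits.
We list the anomaly-free classes of constant loops. Among the symmetric classes of
\cite{M1}, only those with $P=1$ or $P=2m$ survive affinization.

Let us indicate the closest earlier work. Levi classes of matrix groups were quantized in
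\cite{M2}. In \cite{M3}, Mudrov attached highest weight modules to finite dimensional
representations of $\k$ for $\g$ of classical type. Another approach for semisimple Lie
algebras is due to Hoshino \cite{Ho}. Star products on $G/K$ were obtained from dynamical
twists in \cite{EE,EEM}. For $t=1$, our theorem is the equivalence of Etingof and Kazhdan
\cite{EK}, whose super versions are in \cite{G,EG}. We do not use that case, and the proof
covers it. A relative version for diagram subalgebras is developed in \cite{ATL}.
Enriquez \cite{E} raised the problem of a Drinfeld--Kohno theorem for the cyclotomic
Knizhnik--Zamolodchikov (KZ) equations. For simple Lie algebras it was solved by Brochier
\cite{B} when $\k$ is the Cartan subalgebra, and in \cite{DNTY} for involutions.
Corollary \ref{DK} settles it for all inner automorphisms of finite order.

We use the cyclotomic associator of \cite{EE,E} to make $\kh$-modules a module category
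over the Drinfeld category of $\g$. Following the pattern of \cite{EK} and \cite{S}, we
assign to a $\kh$-module $X$ the space of morphisms from Verma modules over $\kh$ to
$X\tp\nabla_0$, where $\nabla_0$ is a dual Verma module over $\g$. The raising operators
come from derivations of $\nabla_0$, and the lowering operators come from monodromy.
This recalls the action of quantum groups on twisted homology, \cite{FW}. The key step
is the description of submodules. A submodule is preserved by the entries of $\Q$, hence by
its semisimple part and by its logarithm. In the classical limit, the first of these
produces all functions on a polarization of the class, and the second produces the action
of $\kh$.

The deformation parameter is formal throughout, and we make no claim about its special
numerical values. In infinite dimension we quantize a class through its modules and do not
construct a coordinate ring.

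\section{Classical conjugacy classes and their anomaly}

Let $\h$ be a finite dimensional complex vector space with a non-degenerate symmetric
form, and let $\la\mapsto h_\la$ be the resulting isomorphism $\h^*\to\h$. Fix linearly
independent $\al_1,\ldots,\al_r\in\h^*$ and declare each of them even or odd. Consider the
Lie superalgebra generated by the abelian algebra $\h$ and elements $e_i,f_i$ of weights
$\pm\al_i$, subject to $[e_i,f_j]=\dt_{ij}h_{\al_i}$. Its quotient by the largest ideal
meeting $\h$ trivially is denoted by $\g=\g_-\oplus\h\oplus\g_+$. We write $R$ and $R^+$
for the roots and the positive roots, $Q$ for the root lattice, and $Q_+$ for its positive
cone.

It is convenient to include parity in the weight. Weights then form the group
$\Lambda=\h^*\times\Z_2$, which contains $Q$, and the parity of $\mu\in\Lambda$ is denoted
by $|\mu|$. All modules are $\Lambda$-graded, and morphisms preserve the grading. A module
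belongs to the category $\O$ if its weight spaces are finite dimensional and its weights
lie in a finite union of cones $\la-Q_+$.

We use the following standard facts, \cite{K,GK}. The form extends to a non-degenerate
invariant even supersymmetric form on $\g$, and $[x,y]=(x,y)h_\al$ for $x\in\g_\al$,
$y\in\g_{-\al}$. Its inverse $\Omega=\sum_{\al\in R\cup\{0\}}\Omega^\al$, with
$\Omega^\al\in\g_\al\tp\g_{-\al}$, acts on tensor products of modules from $\O(\g)$.
If $2(\rho,\al_i)=(\al_i,\al_i)$ for all $i$, then the Casimir operator
$$
C_\g=2h_\rho+\mult\Omega^0+2\sum_{\al\in R^+}\mult\Omega^{-\al}
$$
commutes with $\g$. Here $\mult(x\tp y)=xy$. We call a weight $\nu$ {\em generic} if
$(\nu,\gm)\neq0$ and $2(\nu+\rho,\gm)\neq(\gm,\gm)$ for all non-zero $\gm\in Q_+$. The
Verma module of generic highest weight is irreducible, and no non-zero root vector
annihilates it.

Fix a point $t$ of the torus $\Hom(Q,\C^\times)$. We extend it in any way to a character
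$\mu\mapsto t^\mu$ of the abstract group $\Lambda$, so that $t$ acts on every module.
Its centralizer $\k=\k_-\oplus\h\oplus\k_+$ has the roots $R_\k=\{\al\in R:t^\al=1\}$.
Let $\m_\pm\subset\g_\pm$ be the sums of the remaining root spaces. Then
$\m_-\oplus\m_+$ is the tangent space to the class of $t$, and $\m_-$ is its polarization.
Put
$$
\Omega^\k=\sum_{\al\in R_\k\cup\{0\}}\Omega^\al,\qquad
N=\sum_{\al\in R^+\setminus R_\k}\mult\Omega^{-\al}.
$$

\begin{lemma}
There is a weight preserving derivation $D$ of $\k$ such that $[N,x]=Dx$ on $\O(\g)$ for
all $x\in\k$. It is skew with respect to the invariant form.
\end{lemma}
\begin{proof}
Let $x\in\k$ have weight $\beta$, and put $y=x\tp1+1\tp x$ and
$s=\sum_{\al\in R^+\setminus R_\k}\Omega^{-\al}$. As $s+s_{21}=\Omega-\Omega^\k$ is
$\k$-invariant, $[s,y]=-[s_{21},y]$. The height of the second tensor factor is bounded
below on the left-hand side and above on the right-hand side. So $[s,y]$ is a finite skew
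tensor. Hence $[N,x]=\mult[s,y]$ is a sum of commutators and lies in
$\g_\beta\subset\k$. It is clearly a derivation in $x$.

The operator $C=\frac12C_\g-N$ is a sum of products of elements of $\k$. Therefore its
action on a tensor product, which is $C\tp1+1\tp C+\Omega^\k$, commutes with $\Omega^\k$.
Since $[C,x]=-Dx$, we get $(D\tp1+1\tp D)\Omega^\k=0$.
\end{proof}

Thus $\omega(x,y)=(x,Dy)$ is a 2-cocycle on $\k$. It vanishes on $\h\oplus\k_+$.

\begin{definition}
The anomaly of $t$ is the central extension $\kh$ of $\k$ by $\omega$. The category
$\O(\kh)$ consists of the modules on which the new central generator acts by $1$.
\end{definition}

In other words, the operators of $x,y\in\k$ on $X\in\O(\kh)$ have the commutator
$[x,y]+\omega(x,y)$. If $V\in\O(\g)$, then $X\tp V\in\O(\kh)$. Define an operator on
$X\tp V$ by
$$
T_{X,V}=\Omega^\k-1\tp N.
$$
The cocycle gives $[\Omega^\k,x\tp1+1\tp x]=1\tp Dx$ on $X\tp V$, so $T_{X,V}$ is a
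$\kh$-endomorphism. If the factors of $X\tp V\tp W$ are labeled by $0,1,2$, then
\begin{equation}
\label{T}
T_{X\tp V,W}=T_{02}+\Omega^\k_{12},\qquad
T_{X,V\tp W}+\Omega_{12}=T_{01}+T_{02}+\Omega^\k_{12}.
\end{equation}
For $t=1$ we have $\O(\kh)=\O(\g)$ and $T=\Omega$.

\section{Quantum Kac--Moody supergroups}
\label{QG}

Put $\K=\C(\!(\hbar)\!)$, $q=e^\hbar$, and $\chi(\mu,\nu)=(-1)^{|\mu||\nu|}q^{(\mu,\nu)}$.
The algebra $U_q(\g)$ has Chevalley generators $E_i,F_i,K_i^{\pm1}$ with
$[E_i,F_j]=\dt_{ij}\frac{K_i-K_i^{-1}}{q-q^{-1}}$. We denote by $\O_q^t$ the category $\O$
of $U_q(\g)$-modules over $\K$ in which $K_i$ acts on vectors of weight $\mu$ by
$\sqrt{t^{\al_i}}\,q^{(\mu,\al_i)}$. The square roots disappear if we use the generators
$G_i=(q-q^{-1})F_iK_i^{-1}$. On vectors of weight $\mu$ one has
\begin{equation}
\label{rel}
E_jG_i-\chi(\al_i,\al_j)G_iE_j=\dt_{ij}\bigl(1-t^{-\al_i}q^{-2(\mu,\al_i)}\bigr).
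\end{equation}
A graded space with the finiteness properties of $\O$ and with operators $E_i,G_i$ of
weights $\pm\al_i$ satisfying (\ref{rel}) will be called a {\em premodule} over $t$.
We write the comultiplication in bosonized form, with all signs absorbed in $\chi$.
For $b$ of weight $\nu$,
\begin{equation}
\label{cop}
x(a\tp b)=\chi(\al_i,\nu)^{-1}xa\tp b+a\tp xb,\qquad x=E_i,\ G_i.
\end{equation}
The tensor product of a premodule over $t$ and a premodule over $1$ is a premodule over $t$.

The remaining relations of $U_q(\g)$ are as follows. A highest weight defines, via
(\ref{rel}), the Shapovalov pairing between the free algebras $\K\langle E_i\rangle$ and
$\K\langle G_i\rangle$. It is polynomial in the eigenvalues $z_i$ of $K_i^{-2}$ on the
highest vector. At $z=0$ it is the Drinfeld--Lusztig pairing, whose two radicals are
denoted by $I^\pm$. Objects of $\O_q^t$ are the premodules annihilated by $I^\pm$.
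It is standard that $I^\pm$ are graded ideals and coideals, and that they annihilate every
irreducible highest weight premodule, \cite{L,H}.

We normalize the R-matrix $\Ru$ so that the braiding of $\O^1_q$ sends $a\tp b$ to
$\chi(\mu,\nu)\,b\tp a$ whenever $a,b$ have weights $\mu,\nu$ and all $E_i$ kill $b$.
Let $L\in\O_q^1$ be irreducible with highest vector $b_0$ of weight $\nu$. The
{\em top entry} of a linear map $\theta\colon S\tp L\to S'\tp L$ is the map $S\to S'$ that
assigns to $a$ the coefficient of $b_0$ in $\theta(a\tp b_0)$. For $S\in\O^t_q$, the top
entry of the invariant operator $\Ru_{21}\Ru$ on $S\tp L$ is $t^\nu q^{2(\mu,\nu)}$ in
weight $\mu$.

\begin{lemma}
\label{unique}
Let $S,S'$ be premodules over $t$. A morphism $\theta\colon S\tp L\to S'\tp L$ with zero
top entry is zero.
\end{lemma}
\begin{proof}
The space $Z=\theta(S\tp b_0)$ is stable under all $E_i$, and its elements have no
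$b_0$-component. Suppose $Z\neq0$, and let $d\geqslant1$ be the least depth in $L$ at which
an element of $Z$ has a non-zero component $\sum a\tp b$. As $L$ has no singular vector of
depth $d$, some $\sum a\tp E_ib$ is non-zero. By (\ref{cop}), this is the component of depth
$d-1$ of an element of $Z$, a contradiction. It remains to note that $S\tp b_0$ generates
$S\tp L$ under the $G_i$, by (\ref{cop}) and induction on depth.
\end{proof}

\section{Auxiliary module category}

From now on, morphisms in $\O(\g)$ and $\O(\kh)$ are allowed to be power series in $\hbar$.

\subsection{The associator}

Choose $\eta\in1+\ii\mathbb{R}$ so that $\ell(a)=\operatorname{Re}(a\eta)$ is not an integer
whenever $e^{2\pi\ii a}=t^\gm\neq1$ for some $\gm\in Q$. This excludes only countably many
$\eta$. Define $a_\al$ by $e^{2\pi\ii a_\al}=t^{-\al}$ and $0<\ell(a_\al)\leqslant1$.
Thus $a_\al=1$ for $\al\in R_\k\cup\{0\}$. Put $\kappa=\hbar/\pi\ii$ and consider the
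following equation on $X\tp V\tp W$ along the ray $u=-s\eta$, $s>0$:
\begin{equation}
\label{KZ}
\frac{dH}{du}=\kappa\Bigl(T_{01}+\sum_\al\frac{e^{a_\al u}}{e^u-1}\,\Omega^\al_{12}\Bigr)H.
\end{equation}
The sum is finite on each weight space and decays exponentially as $s\to\infty$.
Let $H_0$ and $H_1$ be the solutions with $H_0\sim e^{\kappa uT_{01}}$ as $s\to\infty$ and
$H_1\sim(-u)^{\kappa\Omega_{12}}$ as $s\to0$. Introduce the natural isomorphisms
$$
\Psi=H_1^{-1}H_0\colon(X\tp V)\tp W\to X\tp(V\tp W),
$$
$$
c_{V,W}=\mathrm{flip}\circ q^{\Omega},\qquad \tau_{X,V}=(1\tp t)\,q^{2T_{X,V}},
$$
where the flip obeys the sign rule. For $t=1$, the map $\Psi$ is the KZ associator $\Phi$.
Together with $c$ it makes $\O(\g)$ a braided category, \cite{D}.

\begin{propn}
\label{assoc}
The associator $\Psi$ makes $\O(\kh)$ a right module category over $(\O(\g),\Phi)$.
With the associators suppressed,
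\begin{equation}
\label{oct}
\tau_{X\tp V,W}=(1\tp c_{W,V})(\tau_{X,W}\tp1)(1\tp c_{V,W}).
\end{equation}
\end{propn}
\begin{proof}
We recall the result of \cite{E}, Sections 1 and 2. For $n\geqslant1$, consider generators
$\mathsf{t}^{0i}$ and $\mathsf{t}(a)^{ij}=\mathsf{t}(-a)^{ji}$, $a\in\Z/n$. Generators with
disjoint indices commute, and
$$
[\mathsf{t}(a)^{ij},\mathsf{t}(a+b)^{ik}+\mathsf{t}(b)^{jk}]
=\Bigl[\mathsf{t}(a)^{ij},\mathsf{t}^{0i}+\mathsf{t}^{0j}+\sum_b\mathsf{t}(b)^{ij}\Bigr]
=\Bigl[\mathsf{t}^{0i},\mathsf{t}^{0j}+\sum_b\mathsf{t}(b)^{ij}\Bigr]=0.
$$
Then the renormalized holonomy from $0$ to $1$ of the equation
\begin{equation}
\label{cyc}
\frac{dH}{dz}=\Bigl(\frac{\mathsf{t}^{01}}{z}
+\sum_a\frac{\mathsf{t}(a)^{12}}{z-e^{2\pi\ii a/n}}\Bigr)H
\end{equation}
satisfies the mixed pentagon relation with $\Phi$ and the octagon relation. The latter is
(\ref{oct}) for $c=\mathrm{flip}\circ e^{\pi\ii\mathsf{t}(0)}$ and
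$\tau=\sigma_1^{-1}e^{2\pi\ii\mathsf{t}^{01}/n}$, where conjugation by $\sigma_i$ takes
$\mathsf{t}(a)^{ij}$ to $\mathsf{t}(a+1)^{ij}$.

Suppose first that $t|_Q$ has order $n$. Let $\sigma_i$ be $t^{-1}$ acting on the $i$-th
factor, and put $\mathsf{t}^{0i}=n\kappa T_{0i}$ and
$\mathsf{t}(a)^{ij}=\kappa\,\sigma_i^a\Omega_{ij}\sigma_i^{-a}$. Then
\begin{equation}
\label{aver}
\sum_b\mathsf{t}(b)^{ij}=n\kappa\,\Omega^\k_{ij}.
\end{equation}
The first relation above follows from the invariance of $\Omega$. The other two follow from
(\ref{T}), the naturality of $T$ in both arguments, and the fact that $\sigma_i$ commutes
with $T$ and $\Omega^\k$. The substitution $z^n=e^u$ turns (\ref{cyc}) into (\ref{KZ}).

There are two differences of normalization. By (\ref{T}), the universal formula for
$\Psi_{X,V\tp W,Z}$ has $T_{X,V\tp W}+\Omega_{12}$ in place of $T_{X,V\tp W}$. The extra term
commutes with the equation and does not change the holonomy. Further, our normalization of
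$H_1$ multiplies the holonomy by $n^{-\kappa\Omega_{12}}$ on the left. This factor commutes
with $c$, so it cancels from (\ref{oct}). It multiplies both sides of the pentagon by
$n^{-\kappa(\Omega_{12}+\Omega_{13}+\Omega_{23})}$. Finally, $\Psi=1$ if $V$ or $W$ is trivial.

Now let $t$ be arbitrary. Write $t^{-\gm}=e^{2\pi\ii x(\gm)}$ with $x\in\Hom(Q,\C)$. Let
$\mathbb{A}$ be the affine space of those $x'$ that agree with $x$ on $x^{-1}(\Z)$. It is
defined over $\mathbb{Q}$. Fix a weight space on which an identity is to be checked. Only a
finite set $\Sigma$ of roots contributes there. For $x'\in\mathbb{A}$, replace $t$ by
$e^{-2\pi\ii x'}$ and $a_\al$ by $a'_\al=a_\al+x'(\al)-x(\al)$, keeping $T$ unchanged. The
conditions $0<\ell(a'_\al)<1$, $\al\in\Sigma\setminus R_\k$, define a convex open subset of
$\mathbb{A}$. It contains $x$ and the real point $\ell\circ x$. On this subset, the
$\hbar$-coefficients of both sides are holomorphic in $x'$, being iterated integrals that
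converge locally uniformly. At a rational point, (\ref{aver}) holds on our weight space, so
the previous argument proves the identity. Rational points are dense among the real ones.
Hence the identity holds on the whole subset, and in particular at $x$.
\end{proof}

We suppress $\Phi$ and $\Psi$ in what follows, by coherence.

\subsection{Verma modules}

Let $\Delta_\nu$ and $\Delta^\k_\nu$ be the Verma modules over $\g$ and $\kh$. Let
$\nabla_\nu\in\O(\g)$ be the dual Verma module, with highest vector $v_\nu$ and the
corresponding coordinate functional $\ve$. A morphism $V\to\nabla_\nu$ is the same as a
functional on $(V/\g_-V)_\nu$. We have the morphisms
$$
\dt\colon\Delta^\k_{\mu+\nu}\to\Delta^\k_\mu\tp\Delta_\nu,\quad
\dt\colon\Delta_{\mu+\nu}\to\Delta_\mu\tp\Delta_\nu,\quad
m\colon\nabla_\mu\tp\nabla_\nu\to\nabla_{\mu+\nu},\quad
\iota_\nu\colon\Delta_\nu\to\nabla_\nu,
$$
which match the highest vectors. On a product of highest vectors of weights $\mu,\nu,\xi$,
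both $H_0$ and $H_1$ equal $e^{\kappa u(\mu,\nu)}(1-e^u)^{\kappa(\nu,\xi)}$. So $\Psi$ and
$\Phi$ act there by $1$. Therefore $\dt$ is coassociative and $m$ is associative in the
deformed categories. Evaluation on highest vectors also gives
\begin{equation}
\label{comm}
mc=\chi(\mu,\nu)\,m,\qquad c\,\dt=\chi(\mu,\nu)\,\dt,\qquad
\tau\dt=t^\nu q^{2(\mu,\nu)}\dt.
\end{equation}

The vector $v_0$ spans a trivial submodule of $\nabla_0$ and is a unit for $m$. Let
$u_i\in\nabla_0$ be the vector of weight $-\al_i$ with $e_iu_i=v_0$. Since $f_iv_0=0$, there
is a morphism $d_i\colon\nabla_0\to\nabla_{-\al_i}$ with $d_iu_i=v_{-\al_i}$. It satisfies
\begin{equation}
\label{leib}
d_i\,m=m(d_i\tp1)+m(1\tp d_i),
\end{equation}
because the two sides agree on $u_i\tp v_0$ and $v_0\tp u_i$.

\section{The module $M(X)$}

For $X\in\O(\kh)$ and $\xi\in\Lambda$, define graded $\Ch$-modules by
$$
M^\xi(X)_\mu=\Hom_{\kh}(\Delta^\k_{\mu+\xi},X\tp\nabla_\xi)[\![\hbar]\!],\qquad M(X)=M^0(X).
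$$
Their weight spaces are free of finite rank. We write $\bar M(X)=M(X)/\hbar M(X)$ and
$M_\K(X)=M(X)[\hbar^{-1}]$. The same constructions for $t=1$ and $V\in\O(\g)$ are marked
with the subscript $1$.

\subsection{Multiplication and the classical limit}

For $a\in M^\xi(X)$ and $b\in M_1^\zeta(V)$, put
$$
a\cdot b=(1\tp1\tp m)(1\tp c_{\nabla_\xi,V}\tp1)(a\tp b)\,\dt\in M^{\xi+\zeta}(X\tp V).
$$
This product is natural in $X$ and $V$, and it adds weights. It is associative, because
$\dt$ and $m$ are so and $c$ is a braiding. Its unit is $\iota_0$, where we regard
$\iota_\xi$ as an element of $M_1^\xi(\C)$ of weight zero. If $b$ has weight $\nu$, then
(\ref{comm}) and the naturality of $c$ give
\begin{equation}
\label{iota}
\iota_\xi\cdot b=\chi(\xi,\zeta)^{-1}(1\tp m)\,c_{\nabla_\xi,V\tp\nabla_\zeta}(\iota_\xi\tp b)\,\dt
=\chi(\xi,\nu)\,b\cdot\iota_\xi.
\end{equation}

Let $\A$ denote $\nabla_0$ with its classical multiplication. It is the graded dual of the
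coalgebra $U(\g_+)$. Put $\B=\A^{\k_+}$ and let $\B_+$ be its augmentation ideal. Then
$\bar M(X)=(X\tp\A)^{\k_+}$ is a $\B$-module, and we have the natural map
$\ev=1\tp\ve\colon\bar M(X)\to X$.

\begin{lemma}
\label{classical}
\begin{enumerate}
\item[(i)] There is a natural isomorphism of $\B$-modules $\bar M(X)\simeq X\tp\B$, under which
$\ev$ is the reduction modulo $\B_+$. In particular, $M$ is exact,
$\ch M(X)=\ch X\cdot\ch S(\m_-)$, and $\bar M_1(V)=V$.
\item[(ii)] The product $M(X)\tp M_1(V)\to M(X\tp V)$ is bijective.
\item[(iii)] The map $M(X)\to M^\xi(X)$, $a\mapsto a\cdot\iota_\xi$, is bijective.
\end{enumerate}
\end{lemma}
\begin{proof}
Symmetrization and multiplication give an isomorphism $U(\k_+)\tp S(\m_+)\to U(\g_+)$ of
coalgebras and $\k_+$-modules. Dually, $\A\simeq U(\k_+)^*\tp\B$, where $\B$ is the free
supercommutative algebra on $\m_+^*$. As $(X\tp U(\k_+)^*)^{\k_+}\simeq X$, this proves (i).

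It suffices to check (ii) and (iii) modulo $\hbar$. There $\ev(a\cdot b)=\ev a\tp\ev b$, and
the image of the product is a $\B$-submodule. So the product is surjective by the graded
Nakayama lemma, and bijective by comparison of characters. The map $\nabla_0\to\nabla_\xi$,
$y\mapsto m(y\tp v_\xi)$, is $\g_+$-linear and preserves $\ve$. Hence it is bijective, which
gives (iii).
\end{proof}

We identify $M(X\tp V)$ with $M(X)\tp M_1(V)$ by means of (ii).

\subsection{The raising operators}

By Lemma \ref{classical} (iii), the formula
$$
(1\tp d_i)\,a=(E_ia)\cdot\iota_{-\al_i}
$$
defines an operator $E_i$ of weight $\al_i$ on $M(X)$, natural in $X$.

\begin{lemma}
\label{E}
The operators $E_i$ satisfy (\ref{cop}). A graded subspace $Z\subset\bar M(X)$ stable under all
$E_i$ is contained in $\ev(Z)\tp\A$. On each weight space of $\bar M_1(V)=V$, the operator $E_i$
acts as $\pm e_i$.
\end{lemma}
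\begin{proof}
By (\ref{leib}), $E_i(a\cdot b)\cdot\iota_{-\al_i}=E_ia\cdot\iota_{-\al_i}\cdot b
+a\cdot E_ib\cdot\iota_{-\al_i}$. Now (\ref{cop}) follows from (\ref{iota}).

Modulo $\hbar$ we have $E_i=1\tp\partial_i$, where $d_iy=m(\partial_iy\tp v_{-\al_i})$.
The operator $\partial_i$ commutes with $\g_+$, and $\ve\partial_i=\ve e_i$. Hence
$\ve\partial_{i_1}\cdots\partial_{i_n}=\ve e_{i_n}\cdots e_{i_1}$. These functionals span the
graded dual of $\A$, which proves the second assertion. The third follows from
$\ve\partial_i=\ve e_i$ and the $\g_+$-invariance of the elements of $\bar M_1(V)$.
\end{proof}

\section{The matrix of quantum coordinate functions}

Define $\Q=M(\tau_{X,V})$. It is an operator on $M(X)\tp M_1(V)$, natural in $X$ and $V$.
Being the image of a morphism, it commutes with every natural operator on $M(X\tp V)$.

Suppose that $g\colon\Delta_\nu\to W$ is a morphism, and put $b_g=g\tp v_0\in M_1(W)_\nu$.
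Then $a\cdot b_g=(1\tp c_{\nabla_0,W})(a\tp g)\,\dt$. For $b\in M_1(V)_\mu$ this gives
\begin{equation}
\label{R}
M_1(c_{V,W})(b\cdot b_g)=c_{V\tp\nabla_0,W}(b\tp g)\,\dt=\chi(\mu,\nu)\,b_g\cdot b.
\end{equation}

\begin{lemma}
\label{top}
Let $b_0=\iota_\nu\tp v_0$ be the highest vector of $M_1(\nabla_\nu)$, and let $a\in M(X)_\mu$.
The coefficient of $b_0$ in $\Q(a\cdot b_0)$ is $t^\nu q^{2(\mu,\nu)}a$.
\end{lemma}
\begin{proof}
Define $\pi\colon M(X\tp\nabla_\nu)\to M^\nu(X)$ by $\pi z=(1\tp m)z$. As $\chi(0,\nu)=1$,
we have $\pi(a\cdot b)=a\cdot\pi b$. Here $\pi b$ is a morphism from a Verma module to
$\nabla_\nu$. It vanishes unless $b$ has weight $\nu$, and $\pi b_0=\iota_\nu$. So $\pi$ extracts
the coefficient of $b_0$. By (\ref{comm}), (\ref{oct}) and the naturality of $\tau$,
\begin{align*}
\pi\Q(a\cdot b_0)&=(1\tp m\,c_{\nabla_\nu,\nabla_0})(\tau_{X,\nabla_\nu}\tp1)
(1\tp c_{\nabla_0,\nabla_\nu})(a\tp\iota_\nu)\,\dt\\
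&=(1\tp m)\,\tau_{X\tp\nabla_0,\nabla_\nu}(a\tp\iota_\nu)\,\dt
=(1\tp m)(a\tp\iota_\nu)\,\tau\dt=t^\nu q^{2(\mu,\nu)}a\cdot\iota_\nu.\qedhere
\end{align*}
\end{proof}

By naturality, the lemma also holds for the irreducible submodule of $\nabla_\nu$.

The lowering operators are entries of $\Q$ for $V=\nabla_0$. Let $\one\in M_1(\nabla_0)_0$ be the
image of $\iota_0$ under $\C\to\nabla_0$. Then $\Q(a\cdot\one)=a\cdot\one$. By Lemma \ref{E}, the
rank one module $M_1(\nabla_0)_{-\al_i}$ has a generator $w_i$ with $E_jw_i=\dt_{ij}\one$.
We define $G_ia$ to be the coefficient of $\one$ in $\Q(a\cdot w_i)$, that is,
$$
G_ia=\pi\Q(a\cdot w_i).
$$
This operator has weight $-\al_i$ and is natural in $X$.

\begin{propn}
\label{action}
The operators $E_i,G_i$ satisfy (\ref{rel}) and (\ref{cop}).
\end{propn}
\begin{proof}
The map $M_1(d_j)$ kills $\one$ and all $w_i$ with $i\neq j$. It sends $w_j$ to a generator of the
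highest weight space of $M_1(\nabla_{-\al_j})$. By naturality and Lemma \ref{top}, for $a$ of
weight $\mu$,
$$
\Q(a\cdot w_i)=G_ia\cdot\one+t^{-\al_i}q^{-2(\mu,\al_i)}a\cdot w_i+\ldots,
$$
where the omitted terms have depth at least $2$ in the second factor. So the coefficient of $\one$
in $E_j\Q(a\cdot w_i)$ is $E_jG_ia+\dt_{ij}t^{-\al_i}q^{-2(\mu,\al_i)}a$. On the other hand,
$$
E_j(a\cdot w_i)=\chi(\al_i,\al_j)E_ja\cdot w_i+\dt_{ij}\,a\cdot\one.
$$
So the coefficient of $\one$ in $\Q E_j(a\cdot w_i)$ is $\chi(\al_i,\al_j)G_iE_ja+\dt_{ij}a$.
Since $\Q$ commutes with $E_j$, we obtain (\ref{rel}).

Let $b\in M_1(V)_\nu$. The image of $u_i$ in $\nabla_0/\C v_0$ is singular. Hence the image of $w_i$
in $M_1(\nabla_0/\C v_0)$ has the form $b_g$. By (\ref{R}) and exactness,
$$
M_1(c_{V,\nabla_0})(b\cdot w_i)=\chi(\al_i,\nu)^{-1}w_i\cdot b+\one\cdot b'
$$
for some $b'\in M_1(V)$. For $z\in M(X\tp\nabla_0)$, the naturality of $c$ and the associativity of
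$m$ give $\pi M(1\tp c_{\nabla_0,V})(z\cdot b)=\pi z\cdot b$. Now (\ref{oct}) with $W=\nabla_0$ yields
$$
G_i(a\cdot b)=\chi(\al_i,\nu)^{-1}G_ia\cdot b+a\cdot b'.
$$
The vector $b'$ does not depend on $t$, $X$ or $a$. Taking $t=1$, $X=\C$ and $a=\iota_0$, we find
$b'=G_ib$. Together with Lemma \ref{E}, this proves (\ref{cop}).
\end{proof}

\begin{lemma}
\label{t=1}
On $M_1(V)$, the operator $G_i$ is divisible by $\hbar$, and $G_i/2\hbar$ acts as $\pm f_i$ on each
weight space of $\bar M_1(V)=V$. If $V$ is irreducible, then so is $V_q=M_1(V)[\hbar^{-1}]$.
\end{lemma}
\begin{proof}
For $t=1$ we have $\Q=1+2\hbar M_1(\Omega)+O(\hbar^2)$. Also $\ev w_i=\pm u_i$, and the coefficient of
$v_0$ in $\Omega(v\tp u_i)$ is $\pm f_iv$. This proves the first assertion. Given a submodule of $V_q$,
intersect it with $M_1(V)$ and reduce modulo $\hbar$. The result is a $\g$-submodule of $V$ with the
same character.
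\end{proof}

\begin{propn}
\label{serre}
The premodule $M_\K(X)$ belongs to $\O_q^t$. The algebras $\K\langle E_i\rangle/I^+$ and
$\K\langle G_i\rangle/I^-$ have the same characters as $U(\g_+)$ and $U(\g_-)$.
\end{propn}
\begin{proof}
Let $V=\Delta_\nu$ with $\nu$ generic. By Lemma \ref{t=1}, $V_q$ is irreducible, so $I^\pm$ annihilate it.
Take $x\in I^\pm$ of weight $\pm\gm$. By induction, assume that the elements of $I^\pm$ of smaller degree
annihilate $M_\K(X)$. As $I^\pm$ is a coideal, $x(a\cdot b)=\chi(\gm,\nu')^{-1}xa\cdot b$ for all $b\in V_q$
of weight $\nu'$. This operator commutes with $\Q$. Compare the top entries of the two products on $a$ of
weight $\mu$. By Lemma \ref{top}, $q^{2(\mu\pm\gm,\nu)}xa=q^{2(\mu,\nu)}xa$. Since $(\gm,\nu)\neq0$, we get
$xa=0$.

For every generic $\nu$, the Shapovalov pairing in degree $\gm$ at the point $z_i=q^{-2(\nu,\al_i)}$ has rank
$\dim(V_q)_{\nu-\gm}=\dim U(\g_+)_\gm$. These points are Zariski dense in $\K^r$, because they contain a product
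of infinite sets. To see this, let the $(\nu,\al_i)$ run over disjoint infinite sets whose union is
$\mathbb{Q}$-linearly independent modulo the span of the $(\al_j,\al_k)$. So the rank at $z=0$ is at most
$\dim U(\g_+)_\gm$. The opposite inequality holds since $I^\pm$ annihilate $V_q$.
\end{proof}

\section{The category $\O_q^t$}

\begin{propn}
\label{sub}
Let $S_\K\subset M_\K(X)$ be a submodule, and let $\bar S\subset\bar M(X)$ be the reduction of
$S=S_\K\cap M(X)$ modulo $\hbar$. Then $\bar S=\bar M(Y)$ for a $\kh$-submodule $Y\subset X$.
\end{propn}
\begin{proof}
Let $V$ be a Verma module of generic highest weight. The morphism
$$
S_\K\tp V_q\to\bigl(M_\K(X)/S_\K\bigr)\tp V_q
$$
induced by $\Q$ has zero top entry, by Lemma \ref{top}. So it vanishes by Lemma \ref{unique}.
Therefore $\Q$ preserves $S\cdot M_1(V)$.

We have $\Q=M(1\tp t)\exp\bigl(2\hbar M(T)\bigr)$. The two factors commute, and the first one is diagonalizable
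with eigenvalues in $\C^\times$. On each weight space, its spectral projectors are $\hbar$-adic limits of
polynomials in $\Q$. The same is then true of $M(1\tp t)$ and $\hbar M(T)$. The weight spaces of $S\cdot M_1(V)$
are direct summands of those of $M(X\tp V)$. Hence $S\cdot M_1(V)$ is stable under both $M(1\tp t)$ and $M(T)$.

Put $Y=\ev\bar S$. Reduce the stability under $M(T)$ modulo $\hbar$ and apply $\ev$. We find that $Y\tp V$ is stable
under $T_{X,V}$, hence under $\Omega^\k$. No non-zero root vector annihilates $V$, so $Y$ is a $\kh$-submodule.
By Lemma \ref{E}, $\bar S\subset\bar M(Y)$.

It remains to show that $\bar S$ is a $\B$-submodule. Then $\ev\bar S=Y$ implies $\bar S=\bar M(Y)$, by
Lemma \ref{classical} (i) and the graded Nakayama lemma. For $v\in V$, let $b_v\in(V\tp\A)^{\g_+}$ be the vector
with $\ev b_v=v$. The vector $(t\tp1)b_v$ is $\k_+$-invariant. The proof of Lemma \ref{classical} (ii), applied
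to the trivial $\k_+$-module, shows that
$$
(t\tp1)b_v-b_{tv}=\sum_jy_j\cdot b_{v_j},\qquad y_j\in\B_+,
$$
where $\{v_j\}$ is a weight basis of $V$. Stability under $M(1\tp t)$ now gives $\bar Sy_j\subset\bar S$.
Let $\A_+$ be the augmentation ideal of $\A$, so that $\A_+/\A_+^2=\g_+^*$. Modulo $\A_+^2$ we have
$b_v=v\tp v_0+\sum\pm xv\tp x^*$, where $x$ runs over a root basis of $\g_+$. Therefore the image of $y_j$ in
$\g_+^*$ sends $x\in\g_\al$ to the $v_j$-coordinate of $\pm(t^\al-1)\,x\,tv$. As $v$ and $j$ vary, these
functionals span $\m_+^*=\B_+/\B_+^2$. Hence the $y_j$ generate $\B$.
\end{proof}

Let $\O(\kh)_\K$ be the category $\O$ of $\kh$-modules over the field $\K$, with weights in $\Lambda$.

\begin{thm}
\label{main}
Let $\g$ be a symmetrizable contragredient Lie superalgebra and $t$ any point of its torus.
\begin{enumerate}
\item[(i)] The functor $M_\K$ extends to an equivalence of categories $\O(\kh)_\K\simeq\O_q^t$.
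\item[(ii)] It multiplies characters by $\ch S(\m_-)$. It takes Verma and irreducible modules to Verma and
irreducible modules of the same highest weight.
\item[(iii)] For $X\in\O(\kh)$ and $V\in\O(\g)$, there are natural isomorphisms of $U_q(\g)$-modules
$M_\K(X)\tp V_q\simeq M_\K(X\tp V)$, which turn $\Psi$ into the trivial associator.
\item[(iv)] For irreducible $V$ and $W$, the morphism $\tau_{X,V}$ goes over to $\Ru_{21}\Ru$, and $c_{V,W}$ goes
over to the braiding of $V_q$ and $W_q$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (iii) is contained in Lemma \ref{classical} and Proposition \ref{action}. The first claim of (iv) follows from
Lemmas \ref{unique} and \ref{top}. The second follows from (\ref{R}), because $V_q\tp W_q$ is generated by the
product of $V_q$ with the highest vector of $W_q$.

The characters are given by Lemma \ref{classical}. By Proposition \ref{sub}, $M_\K(X)$ is irreducible if $X$ is.
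For the same reason, $M_\K(\Delta^\k_\mu)$ is generated by its highest vector. By Proposition \ref{serre}, it has the
character of a Verma module. This proves (ii).

To prove (i), fix a finite union $\Gamma$ of cones $\la-Q_+$ and consider modules with weights in $\Gamma$.
For $\mu\in\Gamma$, the functor $X\mapsto X_\mu$ on such $\kh$-modules is represented by a projective module
$P(\mu)$, cf.\ \cite{RW}. It is induced from the quotient of $U(\k_+)\tp\C_\mu$ by the weights outside $\Gamma$.
By Lemma \ref{classical} (i), the functor $X\mapsto\bar M(X)_\mu$ is represented by the finite sum
$$
P'(\mu)=\bigoplus_{\mu+\gm\in\Gamma}P(\mu+\gm)^{\oplus\dim S(\m_+)_\gm}.
$$
The universal vector $u\in\bar M(P'(\mu))_\mu$ lies in $\bar M(Y)$ for no proper submodule $Y\subset P'(\mu)$.
Regard $u$ as a constant power series. By Proposition \ref{sub}, it generates $M_\K(P'(\mu))$. So this module is a
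quotient of the module $P_q(\mu)$ that represents the $\mu$-weight space on the quantum side. By (\ref{rel}) and
Proposition \ref{serre},
$$
\ch P_q(\mu)\leqslant\sum_{\mu+\gm\in\Gamma}\dim U(\g_+)_\gm\,e^{\mu+\gm}\ch U(\g_-)=\ch M_\K(P'(\mu)).
$$
Hence $M_\K(P'(\mu))=P_q(\mu)$. For every $X$ we then have
$$
\Hom\bigl(M_\K(P'(\mu)),M_\K(X)\bigr)=M_\K(X)_\mu=\Hom_{\kh}(P'(\mu),X)\tp\K.
$$
Thus $M_\K$ identifies the full subcategory on the modules $P'(\mu)\tp\K$ with that on the modules $P_q(\mu)$.

Each of the two truncated categories is the category of finite dimensional representations of the corresponding
subcategory. On the quantum side this holds because the $P_q(\mu)$ represent the weight spaces. On the classical
side it holds because the $P'(\mu)$ and the $P(\mu)$ have the same closure under finite sums and summands.
We obtain an equivalence for each $\Gamma$. It assigns to $X$ the graded space $(X\tp\A)^{\k_+}$, on which $E_i$ and
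$G_i$ act through the morphisms between the $P'(\mu)$ that represent them. These morphisms are compatible with
enlarging $\Gamma$, so the equivalences fit together.
\end{proof}

Let $V\in\O(\g)$ be irreducible. The morphisms $\tau$ and $c$ define an action of the braid group of type $B_n$ on
$X\tp V^{\tp n}$. For $t|_Q$ of finite order, it is the monodromy of the cyclotomic KZ equations in the representation
used in Proposition \ref{assoc}, see \cite{E}, Section 2. On the quantum side, the same group acts on
$M_\K(X)\tp V_q^{\tp n}$ by $\Ru_{21}\Ru$ and the braidings. Taking morphisms from Verma modules, we get the following.

\begin{corollary}
\label{DK}
The monodromy of the cyclotomic KZ equations on the $\k_+$-singular vectors of weight $\mu$ in $X\tp V^{\tp n}$ is
isomorphic over $\K$ to the R-matrix representation on the singular vectors of weight $\mu$ in
$M_\K(X)\tp V_q^{\tp n}$.
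\end{corollary}

\section{Quantum conjugacy classes}

A module that quantizes the class of $t$ should have the size of the algebra of functions on its polarization.
Borrowing the term from \cite{M3}, we call an object of $\O_q^t$ a {\em base module} if its character is
$e^\la\ch S(\m_-)$ for some $\la$.

\begin{thm}
\label{base}
A base module of highest weight $\la$ exists if and only if $D=\ad h_\la$. It is then unique and irreducible.
\end{thm}
\begin{proof}
By Theorem \ref{main}, base modules correspond to one-dimensional $\kh$-modules $\C_\la$. Such a module exists if and
only if $([x,y],h_\la)+\omega(x,y)=0$ for all $x,y\in\k$. The left-hand side equals $(x,Dy-[h_\la,y])$.
\end{proof}

\subsection{Loop groups}

Let $\g=\mathring\g[z^{\pm1}]\oplus\C\mathsf{c}\oplus\C\mathsf{d}$ be the affinization of a simple Lie algebra
$\mathring\g$ with dual Coxeter number $h^\vee$. Let $t$ be a constant loop, with centralizer
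$\mathring\k\subset\mathring\g$. Decompose $\mathring\k=\bigoplus_j\mathring\k_j$ into its simple ideals and its center,
if the latter is non-zero. Let $2h_j$ be the eigenvalue on $\mathring\k_j$ of its Casimir element, taken with respect
to the normalized form of $\mathring\g$.

\begin{corollary}
The class of $t$ has a base module if and only if all $h_j$ are equal. The level of this module is $h_j-h^\vee$.
Apart from $\mathring\g$ and its Cartan subalgebra, the anomaly-free centralizers are
$$
\so(2n)\subset\so(2n+1),\qquad \so(2m)^{\oplus2}\subset\so(4m),\qquad
\mathfrak{sp}(2m)^{\oplus2}\subset\mathfrak{sp}(4m),
$$
$$
A_2\subset G_2,\qquad B_4\subset F_4,\qquad 3A_2\subset E_6,\qquad A_7\subset E_7,\qquad
D_8,\ A_8,\ 2A_4\subset E_8.
$$
\end{corollary}
\begin{proof}
Let $\mathring\rho$ be the Weyl vector of $\mathring\k$, and let $S_j$ be the zero mode of the unnormalized Sugawara
field of $\mathring\k_j$. Then $C_\g-2N=2h_{\rho-\mathring\rho}+2\mathsf{c}\mathsf{d}+\sum_jS_j$. For
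$x\in\mathring\k_j$ one has $[S_j,xz^n]=-2(\mathsf{c}+h_j)\,n\,xz^n$, by \cite{K}, Section 12.8. Therefore
$$
D(xz^n)=[h_{\mathring\rho-\rho},xz^n]+h_j\,n\,xz^n.
$$
Every $\mathring\k_j$ meets the Cartan subalgebra of $\mathring\g$. So $D\in\ad\h$ exactly when $h_j$ is independent of
$j$, and the level is as stated.

The center has $h_j=0$, and simple ideals have $h_j>0$. So an anomaly-free $\mathring\k$ is abelian or semisimple.
In the second case it is obtained by deleting one node from the extended Dynkin diagram. For a simple ideal, $h_j$ is its
dual Coxeter number times half the squared length of its long roots. The list follows by inspection of the diagrams.
\end{proof}

For $\mathring\k=\so(2m)\oplus\so(P)$ with $m\geqslant2$ and $P\geqslant2$, the numbers $h_j$ are $2m-2$ and $P-2$.
So the module of \cite{M1} has no affine analog there unless $P=2m$.

\subsection{Finite dimensional supergroups}

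Now let $\dim\g<\infty$. Let $G$ be a connected algebraic supergroup with Lie superalgebra $\g$, whose maximal torus has
Lie algebra $\h$ and contains $t$. Let $K$ be the identity component of the centralizer of $t$. We realize $\C[G]$ in
$U(\g)^*$. The algebra $\C[G/K]$ of its $\k$-invariants consists of the functions
$f_{\xi,v}\colon x\mapsto\xi(xv)$. Here $V$ is a finite dimensional $G$-module, $\xi\in V^*$, and $v\in V$ is an even
$\k$-invariant vector.

Take for $\rho$ and $\rho_\k$ the signed half-sums of the positive roots of $\g$ and $\k$, and put $\la=\rho_\k-\rho$.
The Casimir elements satisfy $C_\g-C_\k=2N-2h_\la$. Hence $D=\ad h_\la$, and we have the lattice $M_\la=M(\C_\la)$ in a
base module.

\begin{thm}
The space $\C[G/K][\![\hbar]\!]$ has a $U_q(\g)$-equivariant associative product that deforms the classical one.
This algebra acts faithfully on the $\hbar$-adic completion of $M_\la$. For every finite dimensional $G$-module $V$, it
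contains the entries of the matrix $\Q$ on $M_\la\tp M_1(V)$, which deform the entries of the function $x\mapsto xtx^{-1}$.
The minimal polynomial of $\Q$ is that of the operator $t\,q^{C_\k-C_\g}$ on $V$.
\end{thm}
\begin{proof}
Identify $M_1(V)$ with $V[\![\hbar]\!]$ by means of $\ev$. A vector $v$ as above is a morphism $\C_\la\to\C_\la\tp V$.
Define an operator on $M_\la$ by
$$
\varpi(f_{\xi,v})=(1\tp\xi)\,M(v).
$$
If $f_{\xi,v}=0$, then $\xi$ kills the submodule generated by $v$, and this operator is zero. So $\varpi$ is well defined,
and we extend it to power series.

The composition $\varpi(f_{\xi,v})\varpi(f_{\xi',v'})$ corresponds to the invariant vector $\Psi(v\tp v')$ and the
functional $\xi\tp\xi'$, transported by the isomorphism of Lemma \ref{classical} (ii). Both $\Psi$ and that isomorphism are
identical modulo $\hbar$. So the image of $\varpi$ is an algebra, and its product deforms the product of matrix coefficients,
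up to the sign rule.

The map $M(v)$ commutes with $E_i$ and $G_i$. If $\xi$ is supported in weight $\nu$, then (\ref{cop}) gives
$$
\varpi(f_{\xi x,v})=\varpi(f_{\xi,v})\,x-\chi(\al_i,\nu)^{-1}x\,\varpi(f_{\xi,v}),\qquad x=E_i,\ G_i.
$$
Thus $\varpi$ intertwines the action on $\xi$ with the adjoint action. By Lemmas \ref{E} and \ref{t=1}, the reduction of
$\ker\varpi$ modulo $\hbar$ is stable under $\g$. The diagonal entry of $\varpi(f)$ at the highest vector is $f(1)$ modulo
$\hbar$. So every function in the reduction of $\ker\varpi$ vanishes at $1$ with all its derivatives, and is zero.
As $M_\la$ has no torsion, $\varpi$ is injective.

The entries of $\Q$ correspond to the invariant vector in $V\tp V^*$ obtained by applying $\tau$ to the coevaluation.
Modulo $\hbar$, this vector is the operator $t$ on $V$. Finally, $2T=2h_\la-2N=C_\k-C_\g$ on $\C_\la\tp V$, and the functor
$M$ is faithful.
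\end{proof}

For example, let $\g=\mathfrak{osp}(V)$, with the form normalized by $C_\g|_V=\operatorname{sdim}V-1$. Suppose that $t$ has
the eigenvalues $\pm1$ on subspaces of superdimensions $d_\pm$. Then
$$
(\Q-q^{-d_-})(\Q+q^{-d_+})=0.
$$
For $\so(N)$, with $d_-=2m$ and $d_+=P$, this is the relation found in \cite{M1}.

\end{document}
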